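\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\KK}{\mathbb K}
\newcommand{\En}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\bb}{\mathsf b}
\newcommand{\bw}{\mathsf w}
\newcommand{\be}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\mm}{\mathsf m}
\newcommand{\bK}{\mathsf K}
\newcommand{\bQ}{\mathsf Q}
\newcommand{\dam}{\mathbf d}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dv}{\operatorname{div}}
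\newcommand{\init}{\operatorname{init}}
\newcommand{\Fk}{\operatorname{Fock}^\dagger}

\begin{document}

\title[Tropicalizing Fock's map]{Tropicalization of Fock's inverse spectral transform beyond generic positive weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
George proved that Fock's inverse of the dimer spectral transform commutes with tropicalization for Puiseux-valued weights that are positive and generic. We remove each of these two hypotheses in turn. For positive weights, we show that the logarithm of Fock's map differs from its tropical counterpart by a bounded amount on the entire phase space, when the tropical curve is the dual graph of the short geodesics of the spectral curve. This gives commutation for every positive Puiseux family, a statement which is false for the plane tropical curve. For generic weights in a valued field of any characteristic, we show that commutation holds if and only if the tropicalized Kasteleyn determinant equals the tropical determinant.
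\end{abstract}

\maketitle

\section{Introduction}

The cluster integrable systems of Goncharov--Kenyon~\cite{GK} live on spaces of edge weights of bipartite graphs on a torus. The spectral transform of Kenyon--Okounkov~\cite{KO} sends such weights to a plane curve with a divisor, and Fock~\cite{Fock} recovered the weights from these data using theta functions. George~\cite{George} recently defined a tropical version of Fock's formula. He proved that it computes the valuations of Puiseux-valued weights under two hypotheses: the weights are positive, and their leading coefficients are generic.

In this paper, we determine what happens when either hypothesis is dropped. Without genericity, the theorem is false for the tropical curve used in~\cite{George}. It becomes true for the dual graph of the stable reduction, and it then follows from an estimate that is uniform over all positive real weights. Without positivity, there is exactly one obstruction, namely cancellation in the Kasteleyn determinant.

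The proof in~\cite{George} finds the asymptotics of each classical ingredient of Fock's formula along a toric degeneration. We use no asymptotics of periods or theta functions. Instead, we rewrite the tropical formula in terms of the least energy of a half-integer flow on the tropical curve, and compare this energy directly with the cokernel of the Kasteleyn matrix. Positivity enters through Harnack's inequality for subsurfaces of the spectral curve.

Tropical dimer models have been studied by Bocklandt~\cite{Boc} and Berggren--Borodin~\cite{BB}, and tropical theta function solutions of integrable systems by Inoue--Takenawa~\cite{IT} and Inoue--Iwao~\cite{II}. Ichikawa~\cite{Ich} treats Fock's weights when ovals shrink to points. Theta functions are compared with their tropical analogues by Foster--Rabinoff--Shokrieh--Soto~\cite{FRSS} and Wilms~\cite{Wil}.

Several of our tools have precedents. Half-integer flows extend the description of divisor classes of degree $g-1$ by orientations; see Mikhalkin--Zharkov~\cite{MZ}, Zharkov~\cite{Zha}, An--Baker--Kuperberg--Shokrieh~\cite{ABKS} and Backman~\cite{Bac}. The reversal of directed paths in Lemma~\ref{lem:outer} comes from that theory. Tropical limits defined by short geodesics appear in Lang~\cite{Lang}. The extension of the Kasteleyn matrix to toric vector bundles in Section~\ref{sec:valued} is a local version of a construction of George--Goncharov--Kenyon~\cite{GGK}.

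\subsection{Main results}

Let $G$ be a minimal bipartite graph on a torus. An edge weight $\wt$ has face weights $X_\ff$. Its spectral datum consists of a curve $\Sigma$, a divisor $D$, and a point at infinity $\nu(\alpha)$ for each zig-zag path $\alpha$. If the spectral curve is singular, $\Sigma$ denotes its normalization.

A tropical datum consists of a metric graph $\Gamma$ with vertex genera, a divisor $D^\dagger$, and vertices $\nu^\dagger(\alpha)$. George's formula, recalled in Section~\ref{sec:formula}, assigns to it a number $\Fk_\ff(\Gamma,D^\dagger,\nu^\dagger)$ for every face. We state our results for face weights. The other two coordinates of a gauge class can be taken to be weights of zig-zag paths. These are, up to sign, coordinates of points at infinity, so there is nothing to prove for them.

A single positive weight already determines a tropical datum. Puncture $\Sigma$ at $D$ and at the points at infinity, and give it the complete hyperbolic metric. The simple closed geodesics of length less than $1$ are disjoint. Let $\Gamma$ be their dual graph, where a vertex has the genus of the corresponding piece and a geodesic of length $L$ gives an edge of length $2\pi^2/L$. The pieces containing the punctures define $D^\dagger$ and $\nu^\dagger$. Write $\Fk_\ff(\wt)$ for the value of the tropical formula on this datum.

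\begin{theorem}\label{thm:uniform}
There is a constant $C$, depending only on $G$, such that
\[
\bigl|\log X_\ff-\Fk_\ff(\wt)\bigr|\le C
\]
for every positive edge weight $\wt$ on $G$ and every face $\ff$.
\end{theorem}

\begin{corollary}\label{cor:puiseux}
Let $\wt(t)$ be any edge weight with values in positive convergent Puiseux series. Let $\Gamma$ be the tropical curve of the stable limit of $(\Sigma(t),\nu(t))$, and let $D^\dagger,\nu^\dagger$ be the specializations of $D(t),\nu(t)$. Then $\val X_\ff(t)=\Fk_\ff(\Gamma,D^\dagger,\nu^\dagger)$ for every face $\ff$.
\end{corollary}

The main theorem of~\cite{George} is the case where the characteristic polynomial $P$ satisfies the following condition.

\begin{assumption}\label{ass}
At each vertex of the plane tropical curve of $P$, the initial form of $P$ defines a smooth curve, transverse to the boundary of its toric surface.
\end{assumption}

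In that case $\Gamma$ is the \emph{plane model}: the bounded part of the plane tropical curve, with lattice lengths, in which an edge of multiplicity $m$ becomes $m$ parallel edges and the genus of a vertex is the number of interior lattice points of its dual polygon. Example~\ref{ex:counter} gives positive weights for which the formula fails on the plane model, however the divisor is lifted to it.

Now let $\KK$ be an algebraically closed field of any characteristic, complete for a valuation $\val$ with value group $\Q$. Examples are $\mathbb C_p$ and the completed field of Puiseux series. We use the max convention, so $\val=\log|\cdot|$.

\begin{theorem}\label{thm:iff}
Let $\wt$ be a $\KK^\times$-valued edge weight satisfying Assumption~\ref{ass}, and let $(\Gamma,D^\dagger,\nu^\dagger)$ be its tropical datum. The following are equivalent.
\begin{enumerate}
\item[(a)] $\val X_\ff=\Fk_\ff(\Gamma,D^\dagger,\nu^\dagger)$ for every face $\ff$.
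\item[(b)] The tropicalization of $P$ is the function on $\R^2$ given by
\[
x\longmapsto\max_{\mm}\bigl(\val\wt(\mm)+\langle[\mm],x\rangle\bigr),
\]
where $\mm$ runs over dimer covers and $[\mm]\in\Z^2$ is the class of $\mm$.
\end{enumerate}
\end{theorem}

Condition (b) depends only on the leading terms of the weights. It holds for positive weights, and whenever each class contains a unique heaviest dimer cover.

We note two limitations. The constant in Theorem~\ref{thm:uniform} comes from a compactness argument and is not explicit. Also, we give no criterion for weights that are neither positive nor generic. Examples~\ref{ex:counter} and~\ref{ex:signs} show that (b) alone is insufficient for either choice of tropical curve.

\subsection{Organization of the paper}

Section~\ref{sec:background} collects the facts about the spectral transform that we need. Section~\ref{sec:flows} expresses the tropical Fock weights through flows. Theorem~\ref{thm:uniform} and Corollary~\ref{cor:puiseux} are proved in Section~\ref{sec:positive}, and Theorem~\ref{thm:iff} in Section~\ref{sec:valued}.

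\section{Spectral data and the cokernel of the Kasteleyn matrix}\label{sec:background}

\subsection{Minimal graphs}

We follow the conventions of~\cite{George}. Let $\tilde G$ be the lift of $G$ to the plane. Minimality means that the zig-zag paths of $\tilde G$ have no loops, self-intersections or parallel bigons. We fix a lift of every vertex and face of $G$, and a reference white vertex $\bw_0$. For $\mathbf z=(z,w)$, the Kasteleyn matrix is
\[
\bK_{\bw\bb}(\mathbf z)=\sum_{\be=\bb\bw}\kappa(\be)\wt(\be)\,\mathbf z^{[\be]},
\]
where $\kappa$ is a Kasteleyn sign and $[\be]\in\Z^2$ records how $\be$ crosses the sides of a fundamental domain. Put $P=\det\bK$, and let $\bQ$ be the adjugate of $\bK$. Then $P=\sum_\mm\pm\wt(\mm)\mathbf z^{[\mm]}$, with signs depending only on $[\mm]=\sum_{\be\in\mm}[\be]$.

The Newton polygon $N$ of $P$ is two-dimensional, and its primitive side vectors are the classes $[\alpha]$ of the zig-zag paths. Zig-zag paths with the same class are called \emph{parallel}. The spectral curve is the closure of $\Sigma^\circ=\{P=0\}$ in the toric surface of $N$.

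\begin{proposition}[{\cite[Section~3.4]{Gul}; see also \cite{IU,Boc}}]\label{prop:side}
Distinct parallel zig-zag paths share no vertex. Each vertex of $N$ is the class of exactly one dimer cover. The dimer covers with class on a side of $N$ are obtained from the cover at one endpoint by flipping along an arbitrary subset of the zig-zag paths of that side.
\end{proposition}

Hence the restriction of $P$ to a side is a monomial times $\prod_\alpha(1\pm C_\alpha\mathbf z^{[\alpha]})$, where the \emph{Casimir} $C_\alpha$ is the cycle weight of $\alpha$. The factor of $\alpha$ vanishes at the point at infinity $\nu(\alpha)$, which we often denote simply by $\alpha$.

Suppose that $P$ is irreducible. For an edge $\be=\bb\bw$, the polynomial $\partial P/\partial\wt(\be)$ is a monomial times $\bQ_{\bb\bw}$. Its Newton polygon lies in $N$ and contains some, but not all, vertices of $N$. So it is not a multiple of $P$. Since $\bQ$ has rank at most one on $\Sigma^\circ$, no entry of $\bQ$ vanishes identically there. Thus
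\[
\varphi_\bw:=\bQ_{\bb\bw}/\bQ_{\bb\bw_0}
\]
is a nonzero rational function on the curve, independent of $\bb$. We extend $\varphi$ to all white vertices of $\tilde G$ by multiplying by monomials, so that
\begin{equation}\label{eq:kernel}
\sum_{\be=\bb\bw}\kappa(\be)\wt(\be)\varphi_\bw=0\qquad\text{for every black vertex $\bb$ of $\tilde G$.}
\end{equation}

The \emph{discrete Abel map} $\dam$ assigns to each vertex and face of $\tilde G$ an integer combination $\sum_\alpha\dam_\alpha\,\alpha$ of zig-zag paths of $G$. It is fixed by $\dam(\bw_0)=0$ and the following rule. If an edge $\bb\bw$ lies on $\alpha$ and $\beta$, and $\ff,\ff'$ are its adjacent faces, separated from $\bw$ by $\alpha,\beta$ respectively, then
\begin{equation}\label{eq:dam}
\dam(\ff)=\dam(\bw)+\alpha,\qquad\dam(\ff')=\dam(\bw)+\beta,\qquad\dam(\bb)=\dam(\bw)+\alpha+\beta.
\end{equation}

A \emph{wedge} is a chain $\be_+-\be_-$, where $\be_\pm=\bb\bw_\pm$ are consecutive edges of a zig-zag path $\alpha$. Let $\beta_\pm$ be the other zig-zag path through $\be_\pm$, and let $\ff_\pm$ be the face at $\be_\pm$ separated from $\bb$ by $\beta_\pm$. Then
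\begin{equation}\label{eq:wedgedam}
\dam(\ff_\pm)=\dam(\bw_\pm)+\alpha,\qquad\dam(\bw_-)-\dam(\bw_+)=\beta_+-\beta_-.
\end{equation}
The boundary of a face $\ff$ is a sum of wedges, and $X_\ff$ is the product of their ratios $\wt(\be_+)/\wt(\be_-)$.

\subsection{Harnack curves and standard divisors}

For positive weights, the map $(z,w)\mapsto(\log|z|,\log|w|)$ is at most two-to-one on $\Sigma^\circ$~\cite{KOS}. By~\cite{MR}, such a \emph{Harnack curve} is irreducible, and its only singularities in the torus are isolated real nodes, which are contracted ovals. It is also smooth at infinity. Indeed, in monomial coordinates a branch at infinity has the form $z=s^p$, $\log(w/w_0)=cs^q+\cdots$, and it covers the far part of the line $\log|w|=\log|w_0|$ exactly $2q$ times. So only one branch passes through each point at infinity, and it has $q=1$.

The normalization $\Sigma$ is an M-curve. If its genus is $g$, its real locus consists of an \emph{outer oval}, containing the points at infinity, and $g$ \emph{compact ovals}. These cut $\Sigma$ into two conjugate planar halves. A divisor is \emph{standard} if it consists of one point on each compact oval. Call a weight \emph{regular} if its spectral curve is smooth and transverse to the toric boundary. Regular weights are dense among positive weights.

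\begin{theorem}[\cite{KO,Fock,BCdT,GGK}]\label{thm:classical}
For a regular positive weight, the common zeros on $\Sigma^\circ$ of the $\bw$-column of $\bQ$ form a standard divisor $D_\bw$. With $D:=D_{\bw_0}$,
\begin{equation}\label{eq:div}
\dv\varphi_\bw=D_\bw-D+\dam(\bw).
\end{equation}
Conversely, take a smooth Harnack curve with Newton polygon $N$ transverse to the toric boundary, a standard divisor, and a bijection between zig-zag paths and points at infinity that respects the sides of $N$. Up to the signs of $z$ and $w$, these come from a unique gauge class of positive weights.
\end{theorem}

\begin{proposition}\label{prop:wedge}
For every positive weight, \eqref{eq:div} holds on the normalization $\Sigma$ with standard divisors $D_\bw$. Moreover, for every wedge,
\begin{equation}\label{eq:wedge}
\wt(\be_+)/\wt(\be_-)=\bigl|(\varphi_{\bw_-}/\varphi_{\bw_+})(\nu(\alpha))\bigr|.
\end{equation}
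\end{proposition}

\begin{proof}
Approximate $\wt$ by regular positive weights, and pass to a subsequence along which their standard divisors converge. Define $D_\bw$ by discarding the limit points at the nodes. Near a smooth point of the limit curve, \eqref{eq:div} passes to the limit by the argument principle. Near a node, the approximating curves are annuli containing one whole oval, and $\varphi_\bw$ has as many zeros as poles on them. So in the limit the orders of $\varphi_\bw$ on the two branches add up to zero. They are equal because the branches are conjugate, so both vanish. This proves \eqref{eq:div}.

Consequently, the order of $\varphi_\bw$ at $\nu(\alpha)$ is the sum of $\dam_{\alpha'}(\bw)$ over all $\alpha'$ with $\nu(\alpha')=\nu(\alpha)$. These paths are parallel, so only $\alpha$ passes through $\bb$. By \eqref{eq:dam}, the terms of lowest order in \eqref{eq:kernel} are those of $\be_+$ and $\be_-$. Their leading coefficients must cancel, which gives \eqref{eq:wedge}.
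\end{proof}

\section{Tropical Fock weights and half-integer flows}\label{sec:flows}

\subsection{The tropical formula}\label{sec:formula}

Let $\Gamma$ be a finite connected graph with edge lengths $\ell(e)$ and vertex genera $g_v$. Its genus is $g=b_1(\Gamma)+\sum_vg_v$, and its canonical divisor is $K=\sum_v(2g_v-2+\deg v)\,v$. We subdivide so that all divisors under discussion are supported on vertices. A \emph{flow} is a real $1$-chain $\eta$, and $\partial\eta(v)$ is its inflow at $v$ minus its outflow. Put $\langle\eta,\eta'\rangle=\sum_e\ell(e)\eta(e)\eta'(e)$.

A \emph{tropical datum} consists of $\Gamma$, a divisor $D^\dagger$ of degree $g$, and a vertex $\alpha^\dagger=\nu^\dagger(\alpha)$ for every zig-zag path. Replacing each $\alpha$ by $\alpha^\dagger$ turns $\dam$ into a divisor $\dam^\dagger$ on $\Gamma$.

Choose a spanning tree $T$ with root $v_0$, and orient the edges outside $T$. Let $p_v$ be the path in $T$ from $v_0$ to $v$. For $e\notin T$ with tail $e^-$ and head $e^+$, let $B_e=p_{e^-}+e-p_{e^+}$. The tropical period matrix, Abel map, Riemann constants and theta function of~\cite{George} are
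\begin{gather*}
\Pi_{ee'}=\langle B_e,B_{e'}\rangle,\qquad\mu_e(v)=\langle p_v,B_e\rangle,\\
\Delta_e=-\tfrac12\Pi_{ee}+\sum_vg_v\mu_e(v)+\sum_{e'\notin T,\ e'\ne e}\mu_e(e'^+),\qquad
\theta^\dagger(\xi)=\max_{n\in\Z^{b_1(\Gamma)}}\bigl(-\tfrac12n\cdot\Pi n-n\cdot\xi\bigr).
\end{gather*}
The tropical weight of a wedge is
\begin{equation}\label{eq:george}
\theta^\dagger\bigl(\mu(\dam^\dagger(\ff_-)-D^\dagger)+\Delta\bigr)
-\theta^\dagger\bigl(\mu(\dam^\dagger(\ff_+)-D^\dagger)+\Delta\bigr)
-\langle p_{\alpha^\dagger},\,p_{\beta_+^\dagger}-p_{\beta_-^\dagger}\rangle.
\end{equation}
The last term is the integral of the tropical differential of the third kind. We define $\Fk_\ff(\Gamma,D^\dagger,\nu^\dagger)$ as the sum of \eqref{eq:george} over the wedges of $\partial\ff$ in $\tilde G$.

\subsection{Energy of a divisor}

Let $M$ be a divisor of degree $g-1$. An \emph{$M$-flow} is a flow $\eta$ with all values in $\Z+\frac12$ and $\partial\eta=M-K/2$. Define the \emph{energy}
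\[
\En(M)=\min\bigl\{\tfrac12\langle\eta,\eta\rangle:\eta\text{ is an $M$-flow}\bigr\}.
\]

\begin{proposition}\label{prop:energy}
For every tropical datum,
\begin{equation}\label{eq:energy}
\Fk_\ff=\sum_{\text{wedges of }\partial\ff}\Bigl(\En\bigl(D^\dagger-\dam^\dagger(\ff_+)\bigr)-\En\bigl(D^\dagger-\dam^\dagger(\ff_-)\bigr)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Orient $T$ away from $v_0$, and let $O$ be the sum of all oriented edges. Extend $v\mapsto p_v$ linearly to divisors, and for any divisor $M$ set
\[
\eta_M=\tfrac12O+p_M-\sum_vg_vp_v-\sum_{e\notin T}p_{e^+}.
\]
Counting incoming edges gives $\partial(\frac12O)=\sum_{e\notin T}e^+-v_0-\frac12\sum_v(\deg v-2)v$. So $\eta_M$ is an $M$-flow when $\deg M=g-1$, and the other $M$-flows are $\eta_M+\sum n_eB_e$ with $n_e\in\Z$. We have $\langle O,p_v\rangle=\langle p_v,p_v\rangle$, and hence $\frac12\langle O,B_e\rangle-\mu_e(e^+)=\frac12\Pi_{ee}$. It follows that $\langle\eta_M,B_e\rangle=\mu_e(M)-\Delta_e$. Writing $q(M)=\frac12\langle\eta_M,\eta_M\rangle$ and using that $\theta^\dagger$ is even, we get
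\[
\En(M)=q(M)-\theta^\dagger(\Delta-\mu(M)).
\]

For a wedge, let $M_\pm=D^\dagger-\dam^\dagger(\ff_\pm)$ and $L_\pm=D^\dagger-\dam^\dagger(\bw_\pm)$. By \eqref{eq:wedgedam}, we have $\eta_{M_\pm}=\eta_{L_\pm}-p_{\alpha^\dagger}$ and $\eta_{L_+}-\eta_{L_-}=p_{\beta_+^\dagger}-p_{\beta_-^\dagger}$. Therefore \eqref{eq:george} equals
\[
\En(M_+)-\En(M_-)+q(L_-)-q(L_+).
\]
The last two terms telescope around $\partial\ff$.
\end{proof}

From now on we use \eqref{eq:energy}, which also makes sense when some lengths are zero.

\begin{lemma}\label{lem:shift}
Fix the graph, the vertex genera and $M$.
\begin{enumerate}
\item There is a finite set of $M$-flows that contains a minimizer for every $\ell\ge0$. In particular, $\En(M)$ is a homogeneous Lipschitz function of $\ell$.
\item Let $\sigma$ be an integer flow. Let $h$ be a function on vertices, extended linearly to divisors, with $|h(e^+)-h(e^-)+\ell(e)\sigma(e)|\le\delta$ for all oriented edges $e$. Then
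\[
\En(M+\partial\sigma)=\En(M)-h(M)-\tfrac12h(\partial\sigma-K)+O(\delta),
\]
where the implied constant does not depend on $\ell$ or $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given an $M$-flow $\eta$, orient the edges so that $\eta>0$. If $\eta\ge\frac32$ along a directed cycle, subtracting that cycle does not increase the energy. So we may assume that the nonnegative integer flow $\eta-\frac12$ has no directed cycle in its support. It is then a sum of paths from its sources to its sinks, and its boundary is bounded, so it is bounded. This proves (1).

For bounded $\eta$, summation by parts gives
\[
\tfrac12\langle\eta+\sigma,\eta+\sigma\rangle-\tfrac12\langle\eta,\eta\rangle=\langle\sigma,\eta+\tfrac12\sigma\rangle=-h\bigl(\partial\eta+\tfrac12\partial\sigma\bigr)+O(\delta).
\]
Apply this once with $\eta$ a bounded minimizer for $M$, and once with $\eta+\sigma$ a bounded minimizer for $M+\partial\sigma$. This proves (2).
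\end{proof}

When an edge is contracted, the genera of its endpoints are added. When a loop is contracted, the genus of its vertex increases by one.

\begin{lemma}\label{lem:invariance}
The numbers $\Fk_\ff$ are unchanged by the following operations:
\begin{enumerate}
\item subdividing an edge, or contracting an edge of length zero;
\item contracting the edge at a leaf $v$, if the zig-zag paths with $\alpha^\dagger=v$ are all parallel;
\item replacing $D^\dagger$ by a linearly equivalent divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
Operation (1) changes no energy. The other two change $\En(D^\dagger-\dam^\dagger(\ff))$ by a function $\varrho(\dam(\ff))$. In (2), the flow on the contracted edge is forced, so $\varrho$ depends only on $\sum_{\alpha^\dagger=v}\dam_\alpha$. In (3), $\varrho$ is affine by Lemma~\ref{lem:shift}(2) with $\delta=0$. In both cases
\[
\varrho(\dam+\alpha)+\varrho(\dam+\beta)=\varrho(\dam)+\varrho(\dam+\alpha+\beta)
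\]
for non-parallel $\alpha,\beta$. Now \eqref{eq:energy} is the alternating sum around $\partial\ff$ of the edge function $\En(D^\dagger-\dam^\dagger(\ff'))+\En(D^\dagger-\dam^\dagger(\ff''))$, where $\ff',\ff''$ are the two faces at the edge. By \eqref{eq:dam}, its value at $\bb\bw$ changes by $\varrho(\dam(\bw))+\varrho(\dam(\bb))$, whose alternating sum is zero.
\end{proof}

\section{A uniform estimate for positive weights}\label{sec:positive}

\subsection{Energy of a standard divisor}

The following lemma takes the place of the positivity of the theta series in~\cite{George}.

\begin{lemma}\label{lem:outer}
Let $\Sigma$ be an M-curve with a standard divisor $D$. Let $S$ be a finite set of real points, containing $D$ and at least three points of the outer oval. Let $\Gamma$ be the dual graph of a conjugation-invariant set of disjoint simple closed geodesics of $\Sigma\setminus S$, with any edge lengths. Then $\En(D^\dagger-a)$ is the same for all vertices $a$ whose piece meets the outer oval.
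\end{lemma}

\begin{proof}
It suffices to show that $\En(D^\dagger-v)\le\En(D^\dagger-a)$ for every such $a$ and every vertex $v$. Let $\eta$ be a minimizing $(D^\dagger-a)$-flow.

We first make $\eta$ invariant under conjugation. No geodesic of our set is an oval, because every oval meets $S$. Conjugation exchanges the two halves of $\Sigma$, so an invariant geodesic crosses the real locus twice, and each of its sides is preserved. A non-invariant geodesic $c$ lies in one planar half, where it separates some $k\ge1$ compact ovals from the outer oval. Then $c$ and its conjugate $\bar c$ bound a surface of genus $k-1$, which contains $k$ points of $D$ and does not contain the piece $a$. The degree of $K$ on its pieces is $2k-2$. So the total flow into it through $c$ and $\bar c$ is $k-(k-1)=1$. The average of $\eta$ and its conjugate therefore equals $\frac12$ on both $c$ and $\bar c$, and equals $\eta$ on invariant edges. It has the same boundary as $\eta$, so it is again a minimizer. We replace $\eta$ by it.

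Orient the edges so that $\eta>0$, and let $U$ be the set of vertices reachable from $a$ by directed paths. If $p$ is a simple directed path from $a$ to $v$, then $\eta-p$ is a $(D^\dagger-v)$-flow. Its energy exceeds that of $\eta$ by $\sum_{e\in p}\ell(e)(\frac12-\eta(e))\le0$. So it remains to prove that $U$ contains every vertex.

Suppose not. The pieces in $U$ form a connected invariant surface $\Sigma_U$, of genus $g_U$, with $r\ge1$ boundary curves. The flow across each boundary curve points inward and is at least $\frac12$. Summing $\partial\eta$ over $U$ gives
\[
\deg(D|_{\Sigma_U})-1-\bigl(g_U-1+\tfrac r2\bigr)\ge\tfrac r2 .
\]
So $\Sigma_U$ meets at least $g_U+r$ compact ovals, as well as the outer oval.

On the other hand, the real locus of $\Sigma_U$ consists of $r_1\le r$ arcs and some number $n$ of circles, where $r_1$ is the number of invariant boundary curves. Cap the boundary curves with disks and extend the involution. By Harnack's inequality, the resulting closed surface has at most $g_U+1$ fixed circles. Thus $n\le g_U$ if $r_1\ge1$, and $n\le g_U+1$ if $r_1=0$. In both cases $n+r_1\le g_U+r$. So $\Sigma_U$ meets at most $g_U+r$ ovals, a contradiction.
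\end{proof}

\subsection{Degenerating sequences}

Let $\wt_n$ be a sequence of positive weights, and let $S_n\subset\Sigma_n$ consist of $D_n$ and the points at infinity. Let $\hat S_n\supset S_n$ be finite sets of real points, of bounded size. After passing to a subsequence, the genus and the labelling of the marked points are constant, and $(\Sigma_n,\hat S_n)$ converges in the Deligne--Mumford compactification.

We use plumbing coordinates~\cite{HK}. The curve $\Sigma_n$ is a union of converging cores, one for each component of the limit, and collars $\{|q_{e,n}|/\rho\le|z|\le\rho\}$, one for each node. Let $\hat\Gamma_n$ be the dual graph of the limit, with lengths $\ell_n(e)=-\log|q_{e,n}|$. Its edges correspond to the simple closed geodesics of $\Sigma_n\setminus\hat S_n$ whose lengths tend to zero. Conjugation is an isometry, so Lemma~\ref{lem:outer} applies to $\hat\Gamma_n$ for large $n$.

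\begin{lemma}\label{lem:compare}
$\Fk_\ff(\hat\Gamma_n,D^\dagger,\nu^\dagger)=\Fk_\ff(\wt_n)+O(1)$.
\end{lemma}

\begin{proof}
Forget the points outside $S_n$ and stabilize. On the dual graph, this contracts leaves carrying at most one marked point and erases unmarked two-valent vertices of genus zero. By Lemma~\ref{lem:invariance}, $\Fk_\ff$ is unchanged. The plumbing parameter of a merged edge is, up to a unit, the product of those of its parts~\cite[Section~8]{ACS}. By~\cite{Wol}, a geodesic of $\Sigma_n\setminus S_n$ in a collar with parameter $q\to0$ has length $L$ with $2\pi^2/L=-\log|q|+O(1)$. The remaining geodesics of length less than $1$ have lengths bounded below, so they give edges of bounded length. Only finitely many combinatorial types occur, so Lemma~\ref{lem:shift}(1) and Lemma~\ref{lem:invariance}(1) finish the proof.
\end{proof}

\begin{lemma}\label{lem:function}
Let $\varphi_n$ be meromorphic functions on $\Sigma_n$ whose divisors are supported on $\hat S_n$, with fixed multiplicities. Along a subsequence, there are an integer flow $\sigma$ and functions $h_n$ on the vertices such that:
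\begin{enumerate}
\item $\log|\varphi_n|=h_n(v)+O(1)$ on compact subsets of the core of $v$ that avoid the marked points;
\item $\partial\sigma=(\dv\varphi_n)^\dagger$, and $h_n(e^+)-h_n(e^-)=-\ell_n(e)\sigma(e)+O(1)$ for every oriented edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_n(v)$ be the value of $\log|\varphi_n|$ at a fixed unmarked point of the core, and put $\psi_n=e^{-h_n(v)}\varphi_n$. Let $d$ be the degree of $\varphi_n$. On a disk without marked points, a $(d+1)$st root of $\psi_n$ is constant or omits $0$, $\infty$ and some $(d+1)$st root of unity. By Montel's theorem, the $\psi_n$ form a normal family on the component with its nodes and marked points removed. By the normalization and Hurwitz's theorem, every limit is holomorphic and nowhere zero. This gives (1).

It also bounds the winding numbers of $\varphi_n$ around the collars, so we may assume that they are constant. Let $\sigma(e)$ be the winding number in the collar coordinate $z$ belonging to $e^-$. The mean of $\log|\varphi_n|$ over a circle $|z|=r$ is an affine function of $\log r$ with slope $\sigma(e)$. This gives the second formula in (2). The first is the argument principle on each core.
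\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Suppose that the difference tends to infinity along a sequence $\wt_n$, for a fixed face $\ff$. Let $\hat S_n$ consist of the points at infinity and of all the divisors $D_\bw$, and pass to a subsequence as above. By Proposition~\ref{prop:wedge}, we may apply Lemma~\ref{lem:function} to $\varphi_\bw$ for each white vertex $\bw$ on $\partial\ff\subset\tilde G$. Suppressing $n$, we obtain functions $h_\bw$ and flows $\sigma_\bw$ with
\[
\partial\sigma_\bw=D_\bw^\dagger-D^\dagger+\dam^\dagger(\bw).
\]
For any zig-zag path $\alpha$, Lemma~\ref{lem:shift}(2) gives
\[
\En(D_\bw^\dagger-\alpha^\dagger)=\En\bigl(D^\dagger-\dam^\dagger(\bw)-\alpha^\dagger\bigr)+h_\bw(\alpha^\dagger)+c_\bw+O(1),
\]
where $c_\bw$ does not depend on $\alpha$. Since $D_\bw$ is standard, the left side does not depend on $\alpha$ either, by Lemma~\ref{lem:outer}. So there are numbers $c'_\bw$, depending on $n$ but not on $\alpha$, with
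\begin{equation}\label{eq:h}
h_\bw(\alpha^\dagger)=c'_\bw-\En\bigl(D^\dagger-\dam^\dagger(\bw)-\alpha^\dagger\bigr)+O(1).
\end{equation}

Consider a wedge of $\partial\ff$. The function $\log|\varphi_{\bw_-}/\varphi_{\bw_+}|$ is harmonic on a fixed small disk around $\nu(\alpha)$. Apply Lemma~\ref{lem:function}(1) on the boundary of that disk. By \eqref{eq:wedge}, \eqref{eq:h} and \eqref{eq:wedgedam},
\begin{align*}
\log\frac{\wt_n(\be_+)}{\wt_n(\be_-)}&=h_{\bw_-}(\alpha^\dagger)-h_{\bw_+}(\alpha^\dagger)+O(1)\\
&=\En\bigl(D^\dagger-\dam^\dagger(\ff_+)\bigr)-\En\bigl(D^\dagger-\dam^\dagger(\ff_-)\bigr)+c'_{\bw_-}-c'_{\bw_+}+O(1).
\end{align*}
The constants cancel in the sum over the wedges. By Proposition~\ref{prop:energy} and Lemma~\ref{lem:compare}, we get $\log X_\ff=\Fk_\ff(\wt_n)+O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:puiseux}]
After a base change, the curves $\Sigma(t)$, marked at $\nu(t)$ and $D(t)$, extend to a holomorphic family of stable curves near $t=\infty$. Let $\hat\Gamma$ be the dual graph of the limit, with lengths $-\val q_e(t)$. Theorem~\ref{thm:uniform}, Lemma~\ref{lem:compare} and homogeneity give
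\[
\log X_\ff(t)=\Fk_\ff(\hat\Gamma,D^\dagger,\nu^\dagger)\log t+O(1).
\]
Forgetting the markings $D(t)$ retracts $\hat\Gamma$ onto $\Gamma$, and the specialization of $D(t)$ to $\Gamma$ is its image under this retraction. By Lemma~\ref{lem:invariance}, the retraction does not change $\Fk_\ff$.
\end{proof}

\subsection{Failure of the plane model}

\begin{example}\label{ex:counter}
The running example of~\cite{George} is a honeycomb graph with four faces and zig-zag paths $\alpha_1,\alpha_2,\beta,\gamma$. With the positive weights used there, $X_{\ff_1}=t$, $D=(-t,t+t^{-1})$, and
\[
w^2P=R(w)-z-z^{-1},\qquad R(w)=w^2-(t+2+t^{-1})w+t+t^{-1}.
\]
Write $\En_\dam$ for $\En(D^\dagger-\dam^\dagger)$. The values of the discrete Abel map listed there turn \eqref{eq:energy} into
\begin{equation}\label{eq:six}
\Fk_{\ff_1}=\En_{\beta+\gamma-\alpha_1}+\En_{2\beta-\gamma}+\En_{\alpha_2}-\En_\gamma-\En_{2\beta-\alpha_1}-\En_{\beta+\alpha_2-\gamma}.
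\end{equation}

Now double the fundamental domain in the $z$-direction. Each zig-zag path has a connected lift, so \eqref{eq:six} still holds, and still $\val X_{\ff_1}=1$. Up to sign, the new characteristic polynomial is $P(z,w)P(-z,w)$, as a function of $z'=z^2$ and $w$~\cite{KOS}. The new spectral curve is therefore $R(w)^2=z'+2+1/z'$. It has two isolated nodes, at $z'=-1$, $R(w)=0$. Its plane tropical curve has the vertices
\[
\beta^\dagger=(-4,1),\qquad\alpha_1^\dagger=(-2,0),\qquad\alpha_2^\dagger=(2,0),\qquad\gamma^\dagger=(4,1).
\]
The two slanted edges have length $1$, and the two horizontal edges have multiplicity $2$. The $\bw_0$-column of $\bQ$ vanishes at the image of $D$ and at the two nodes. These three points tropicalize to $(2,1)$, $(0,1)$ and $(0,0)$. Multiplying the weights by generic factors $1+c_\be t^{-n}$, with $n$ large, opens the nodes into small ovals and changes none of these valuations. So the example can be taken to have a smooth spectral curve.

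We evaluate \eqref{eq:six} on the plane model, with edges oriented along $\gamma^\dagger\to\beta^\dagger\to\alpha_1^\dagger\to\alpha_2^\dagger\to\gamma^\dagger$. Let $s+\frac12$ be the total flow leaving $\gamma^\dagger$. Then the total flows leaving $\beta^\dagger,\alpha_1^\dagger,\alpha_2^\dagger$ are $s_1$, $s_2+\frac12$, $s_3$, where
\[
s_1=s-1+\dam_\beta,\qquad s_2=s_1+\dam_{\alpha_1},\qquad s_3=s_2+\dam_{\alpha_2}.
\]
Put $c(s)=\frac12(s^2-\frac14)$. Up to a constant independent of $\dam$,
\[
\En_\dam=\min_{s\in\Z+1/2}\bigl(T(s)+c(s_1)+B(s_2)+c(s_3)\bigr).
\]
Here $T$ and $B$ are the least energies on the top and bottom pairs of edges, normalized to have minimum zero. They are convex, with $T(\frac12)=B(\pm\frac12)=0$ and $B(\frac32)=2$.

Let $\tau=T(-\frac12)$. If the two top points are lifted to different edges, then $T(s)$ is the minimum of
\[
2c(\eta)+6c(\eta-1)+4c(\eta')+4c(\eta'-1)\qquad\text{over }\eta+\eta'=s+\tfrac12,
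\]
so $\tau=4$. If they are lifted to the same edge, the expression becomes $2c(\eta)+2c(\eta-1)+4c(\eta-2)+8c(\eta')-2$, so $\tau=2$. In both cases the six energies in \eqref{eq:six} are $0,\tau,0,0,1,1$. Thus the plane model gives $\Fk_{\ff_1}=\tau-2\in\{0,2\}$, and no lift gives the correct value $1$. On the stable reduction, the same computation has $T(s)=c(s)+3c(s-1)$ and $\tau=3$, in agreement with Corollary~\ref{cor:puiseux}.
\end{example}

\section{Weights in a valued field}\label{sec:valued}

Let $k$ be the residue field of $\KK$, and fix a splitting $r\mapsto t^r$ of $\val$, which defines leading coefficients in $k$. For a real function $W$ on the edges of $G$ and $x\in\R^2$, put
\[
W_x(\be)=W(\be)+\langle[\be],x\rangle,\qquad P_W^\dagger(x)=\max_\mm\sum_{\be\in\mm}W_x(\be).
\]
A dimer cover attaining the maximum is \emph{optimal at $x$}. Condition (b) of Theorem~\ref{thm:iff} says that $P$ tropicalizes to $P_W^\dagger$, where $W=\val\wt$.

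\subsection{The tropical datum}

A weight satisfying Assumption~\ref{ass} is regular. Without positivity, points of $D$ can move to infinity, so we first define $D$ for all regular weights. These form an irreducible scheme, smooth over $\Z$, in which the positive weights are Zariski dense. On the universal spectral curve, define $D$ by the following local equations.
\begin{itemize}
\item Near a point of $\Sigma^\circ$, take $1/\varphi_\bw$, where $\bQ_{\bb\bw}$ is an entry that does not vanish at the point.
\item Near $\nu(\alpha)$, take $s^{\dam_\alpha(\bw_\alpha)}/\varphi_{\bw_\alpha}$, where $s$ is a local equation of $\nu(\alpha)$ and $\bb\bw_\alpha$ is a fixed edge of $\alpha$.
\end{itemize}
By Proposition~\ref{prop:side} and transversality, $\bQ_{\bb\bw_\alpha}$ is a monomial times a unit near $\nu(\alpha)$. So these equations are compatible. They define a Cartier divisor that contains no fiber and, by \eqref{eq:div}, restricts to the standard divisor for positive weights. It is therefore the closure of the usual divisor, and it is effective of degree $g$ on every fiber.

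Let $\Gamma$ be the plane model. We use the standard description of a curve with semistable reduction~\cite{BPR}, applied to the toric degeneration in~\cite[Section~4.1]{George}. Each vertex $v$ carries a smooth projective curve $\Sigma_v$ of genus $g_v$ over $k$, defined by $\init_vP$. The \emph{tube} of $p\in\Sigma_v$ is the set of points of $\Sigma$ that reduce to $p$. There are three kinds of tubes.
\begin{itemize}
\item If $p$ lies in the torus, the tube is an open disk.
\item If $p$ corresponds to an edge of $\Gamma$, the tube is an open annulus over that edge.
\item Otherwise the tube is an open disk over an unbounded edge, containing one point $\nu(\alpha)$. We call it the \emph{leg} of $\alpha$.
\end{itemize}
Sending each disk to its vertex and each annulus to its edge defines $D^\dagger$ and $\nu^\dagger$. We write $\pi$ for the map $\val\mathbf z$ to $\R^2$.

For a nonzero rational function $\varphi$, the function $\val\varphi$ is piecewise linear with integer slopes on the Berkovich curve, which contains $\Gamma$. The directions at $v$ correspond to the points $p\in\Sigma_v$, and we write $\partial_p$ for the outgoing slope. The slope formula~\cite[Theorem~5.15]{BPR} gives the following.
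\begin{itemize}
\item $-\partial_p\val\varphi$ is the order at $p$ of the leading coefficient of $\varphi$ along $\Sigma_v$. If the tube of $p$ is a disk, this order is the degree of $\dv\varphi$ on it.
\item On an open edge, $\nabla\val\varphi=(\dv\varphi)^\dagger$.
\end{itemize}
Here $\nabla A$ denotes the principal divisor on $\Gamma$ whose coefficient at a point is the sum of the outgoing slopes of $A$ along $\Gamma$.

\subsection{The class of the tropical divisor}

Even when (b) holds, $D^\dagger$ depends on more than $\val\wt$, because the entries of $\bQ$ can have cancellation. Its class does not.

\begin{proposition}\label{prop:class}
Let $\wt$ and $\wt'$ be weights, possibly over different fields, that have the same valuation $W$ and satisfy Assumption~\ref{ass} and condition \textup{(b)}. Then they have the same $\Gamma$ and $\nu^\dagger$. After a permutation of parallel edges of $\Gamma$, their tropical divisors are linearly equivalent.
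\end{proposition}

\begin{proof}
The graph $\Gamma$ is determined by $P_W^\dagger$. The leg of $\alpha$ lies over the line $\langle[\alpha],x\rangle+\val C_\alpha=0$, so $\nu^\dagger$ is determined by $W$ as well. We will construct a function $A$ on $\Gamma$ for which $D^\dagger+\nabla A$ depends only on $W$.

\emph{Step 1: potentials.} A \emph{potential at $x$} is a function $a$ on the vertices of $G$ such that $W_x(\be)+a_\bw-a_\bb\le0$ for all $\be=\bb\bw$, with equality on the edges of all optimal covers. Edges where equality holds are \emph{tight}. For any potential, $\sum a_\bb-\sum a_\bw=P_W^\dagger(x)$.

Fix a black vertex $\bb_0$. Let $a_\bw(x)$ be the largest $W_x$-weight of a dimer cover of $G\setminus\{\bb_0,\bw\}$. Such covers exist because $\bQ_{\bb_0\bw}\ne0$. Put $a_\bb(x)=\max_{\be=\bb\bw}(W_x(\be)+a_\bw(x))$. These functions are piecewise linear with integer slopes, and we claim that they form a potential. Let $\be=\bb\bw$ lie in an optimal cover $\mm$, let $\be'=\bb\bw'$ be any edge at $\bb$, and let $\mm'$ attain $a_{\bw'}(x)$. The multigraph $\mm+\mm'+\be'-\be$ has degree one at $\bb_0$ and $\bw$, and degree two elsewhere. It splits into a cover of $G$ and a cover of $G\setminus\{\bb_0,\bw\}$. Hence $W_x(\be')+a_{\bw'}\le W_x(\be)+a_\bw$, which proves the claim. Define
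\[
A=\max_{\bw}\,(\val\varphi_\bw-a_\bw\circ\pi),
\]
where $\bw$ runs over the white vertices of $G$.

For rational $x$ and any rational potential $a$ at $x$, the matrix $t^{a_\bw-a_\bb}\bK_{\bw\bb}(t^x\mathbf z)$ has coefficients in the valuation ring. Its reduction $\bar\bK$ is supported on the tight edges, and by (b) we have $\det\bar\bK=\init_xP$. At a point of $\Sigma^\circ$ over $x$, the vector $(t^{-a_\bw}\varphi_\bw)$, scaled to have largest valuation zero, reduces to a nonzero left null vector of $\bar\bK$.

\emph{Step 2: each tube has a dominant vertex.} We show that for each tube there is a white vertex $\bw_1$ such that
\begin{equation}\label{eq:dominant}
A=\val\varphi_{\bw_1}-a_{\bw_1}\circ\pi\qquad\text{on the tube.}
\end{equation}
If $p\in\Sigma_v$ lies in the torus, then $\bar\bK(p)$ has corank one because $\Sigma_v$ is smooth. Any $\bw_1$ in the support of its left null vector works.

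Next let $I$ be an open edge of the plane tropical curve, bounded or not, with primitive normal vector $u$. The function $P_W^\dagger$ is affine on $I$, so the same covers are optimal at all points of $I$. Let $G_I$ be their union, and call its components \emph{blocks}. A cycle in $G_I$ has $W_x$-weight zero for all $x\in I$, so its class is a multiple of $u$. After multiplying rows and columns by monomials, the matrix of leading coefficients of a block thus depends only on $\mathbf z^u$.

Up to a monomial, the product of the determinants of the blocks is the initial form of $P$ along $I$. It has simple roots by Assumption~\ref{ass}, and the tubes over $I$ correspond to these roots. So each tube belongs to exactly one block $H$, and the matrix of $H$ has corank one at that root. The number of tubes belonging to $H$ is at most the lattice length of the segment spanned by the classes of the dimer covers of $H$. Summed over all blocks, both numbers give the multiplicity of $I$. So they are equal, and the number of tubes of each block depends only on $W$.

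Choose $\bw_1$ in the support of the left null vector of $H$ at the root. Let $x\in I$ be rational. By strict complementary slackness~\cite[Section~7.9]{Sch}, there is a rational potential $a'$ at $x$ whose tight edges are exactly those of $G_I$. The same then holds for $a^\varepsilon=(1-\varepsilon)a(x)+\varepsilon a'$, for rational $0<\varepsilon\le1$. For this potential, $\bar\bK$ is block diagonal and only the block $H$ is singular on the tube. So $\bw_1$ maximizes $\val\varphi_\bw-a^\varepsilon_\bw$ at the points of the tube over $x$. Letting $\varepsilon\to0$ proves \eqref{eq:dominant}.

On the leg of $\alpha$, Proposition~\ref{prop:side} shows that $H$ is the cycle $\alpha$. Its null vector has full support, so we may take $\bw_1=\bw_\alpha$.

By \eqref{eq:dominant}, the functions $\varphi_\bw/\varphi_{\bw_1}$ have no poles on the part of the tube in $\Sigma^\circ$. The definition of $D$ now gives
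\begin{equation}\label{eq:Dtube}
D=\begin{cases}\dam_\alpha(\bw_\alpha)\,\nu(\alpha)-\dv\varphi_{\bw_\alpha}&\text{on the leg of }\alpha,\\-\dv\varphi_{\bw_1}&\text{on any other tube.}\end{cases}
\end{equation}

\emph{Step 3: edges.} On an open edge of $\Gamma$ belonging to the block $H$, equations \eqref{eq:dominant} and \eqref{eq:Dtube} give
\[
D^\dagger+\nabla A=-\nabla(a_{\bw_1}\circ\pi).
\]
The edges of $H$ are tight, so the functions $a_\bw$ for $\bw\in H$ differ by affine functions along $I$. The right side therefore depends only on $W$ and $H$. We match the parallel edges for $\wt$ and $\wt'$ according to their blocks.

\emph{Step 4: vertices.} Let $v$ be a vertex and $x=\pi(v)$. Write $\partial_\rho$ for the directional derivative at $x$, and $\rho_\alpha$ for the primitive direction of the leg of $\alpha$. Applying the slope formula, \eqref{eq:dominant} and \eqref{eq:Dtube} to every disk at $v$, we get
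\begin{equation}\label{eq:vertex}
(D^\dagger+\nabla A)(v)=\sum_{p\in\Sigma_v}\partial_pA+\sum_{\alpha^\dagger=v}\bigl(\partial_{\rho_\alpha}a_{\bw_\alpha}+\dam_\alpha(\bw_\alpha)\bigr).
\end{equation}
The second sum depends only on $W$. We identify the first with the degree of a line bundle.

Choose a smooth complete fan on whose cones the germs at $x$ of all $a_\bw$ and $a_\bb$ are linear. Let $Y$ be its toric surface over $k$, with boundary divisors $Y_\rho$ labelled so that $\mathbf z^m$ has order $-\langle m,\rho\rangle$ along $Y_\rho$. The fan refines the normal fan of the polygon dual to $v$. So the closure of $\{\init_vP=0\}$ in $Y$ is $\Sigma_v$, and it is transverse to the boundary. For each vertex $\mathsf u$ of $G$, put $Z_{\mathsf u}=\sum_\rho(\partial_\rho a_{\mathsf u})Y_\rho$. If $\be=\bb\bw$ is tight at $x$, then $\langle[\be],\rho\rangle+\partial_\rho a_\bw-\partial_\rho a_\bb\le0$. Hence the reduced matrix for the potential $a(x)$ is a map of vector bundles
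\[
\bar\bK:\bigoplus_\bb\cO_Y(-Z_\bb)\longrightarrow\bigoplus_\bw\cO_Y(-Z_\bw).
\]
Its determinant is $\init_vP$, regarded as a section of $\cO_Y(\sum_\rho(\partial_\rho P_W^\dagger)Y_\rho)$. By (b), the zero divisor of this section is exactly the smooth curve $\Sigma_v$. So the cokernel is a line bundle $L$ on $\Sigma_v$, and
\[
\deg L=g_v-1+\sum_\bw\chi\bigl(\cO_Y(-Z_\bw)\bigr)-\sum_\bb\chi\bigl(\cO_Y(-Z_\bb)\bigr).
\]
This number depends only on $W$, and not on $k$ or the leading coefficients.

The dual of $L$ is the subbundle of left null vectors in $\bigoplus_\bw\cO_Y(Z_\bw)|_{\Sigma_v}$. The reduction $(\bar\varphi_\bw)$ of $(t^{-A(v)-a_\bw(x)}\varphi_\bw)$ is a nonzero rational section of it. Its order at $p$ is
\[
\min_{\bw:\ \bar\varphi_\bw\ne0}\bigl(\operatorname{ord}_p\bar\varphi_\bw+\partial_p(a_\bw\circ\pi)\bigr)=-\partial_pA.
\]
Here we used that $\partial_p(a_\bw\circ\pi)$ equals $\partial_\rho a_\bw$ for $p\in Y_\rho$, and vanishes for $p$ in the torus. Thus $\sum_p\partial_pA=\deg L$, and \eqref{eq:vertex} depends only on $W$.
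\end{proof}

\subsection{The tropical curve of tropical Fock weights}

The converse implication uses the following consequence of the positive theory.

\begin{lemma}\label{lem:realize}
Let $\wt$ satisfy Assumption~\ref{ass}. Let $(\Gamma,D^\dagger,\nu^\dagger)$ be its tropical datum, and let $F$ be the tropicalization of $P$. There is a real function $W'$ on the edges of $G$, with tropical face weights $\Fk_\ff(\Gamma,D^\dagger,\nu^\dagger)$ and tropical Casimirs $\val C_\alpha$, such that $P_{W'}^\dagger-F$ is constant.
\end{lemma}

\begin{proof}
Write $F(x)=\max_{m\in N\cap\Z^2}(c_m+\langle m,x\rangle)$, with every $(m,c_m)$ on the upper hull. Let $c'_m$ be a small generic rational perturbation of $-|m|^2$. For small rational $\varepsilon>0$, the coefficients $c_m+\varepsilon c'_m$ define a tropical polynomial $F_\varepsilon$ whose subdivision is a fixed unimodular triangulation refining that of $F$. Let $\Gamma_\varepsilon$ be its plane model. As $\varepsilon\to0$, the edge lengths converge, and contracting the edges of limiting length zero gives $\Gamma$. Label the unbounded edges of the curve of $F_\varepsilon$ bijectively by zig-zag paths, so that the edge labelled $\alpha$ converges to the one under the leg of $\alpha$. This defines $\nu_\varepsilon^\dagger$. Choose rational divisors $D_\varepsilon^\dagger$ converging to $D^\dagger$. By Lemmas~\ref{lem:shift} and~\ref{lem:invariance},
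\[
\Fk_\ff(\Gamma_\varepsilon,D_\varepsilon^\dagger,\nu_\varepsilon^\dagger)\longrightarrow\Fk_\ff(\Gamma,D^\dagger,\nu^\dagger).
\]

By Viro's patchworking~\cite[Corollary~A4]{Mik}, there are signs for which $\sum_m\pm t^{c_m+\varepsilon c'_m}\mathbf z^m$ defines a smooth Harnack curve, transverse to the boundary, for $t\gg1$. Its compact ovals tropicalize onto the boundaries of the bounded faces of $\Gamma_\varepsilon$. By~\cite{MZ,ABKS}, the divisor $D_\varepsilon^\dagger$ is linearly equivalent to a rational break divisor, which has one point on each closed edge outside some spanning tree. The dual tree, rooted at the outer face, matches each of these edges with an adjacent bounded face, bijectively. So the break divisor is the tropicalization of a standard divisor with Puiseux coordinates.

Theorem~\ref{thm:classical} provides positive weights with these spectral data. They depend semialgebraically on the data, so they are convergent Puiseux series. Let $W_\varepsilon$ be their valuation, in the gauge where it vanishes on a fixed spanning tree of $G$. Positive weights have no cancellation, so $P^\dagger_{W_\varepsilon}-F_\varepsilon$ is constant. By Corollary~\ref{cor:puiseux} and Lemma~\ref{lem:invariance}(3), the face weights of $W_\varepsilon$ are $\Fk_\ff(\Gamma_\varepsilon,D_\varepsilon^\dagger,\nu_\varepsilon^\dagger)$. Its Casimirs converge to $\val C_\alpha$. Faces and zig-zag paths span $H_1(G,\Q)$, so $W_\varepsilon$ converges, and its limit $W'$ has the required properties.
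\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Put $W=\val\wt$, and assume (b). At each vertex $x$ of the tropical curve of $P_W^\dagger$, the initial form of $P$ is the signed sum over the covers that are optimal at $x$. Its coefficients are polynomials over $\Z$ in the leading coefficients $c_\be$ of the weights. Consider the requirement that each of these forms has the polygon dual to $x$ as its Newton polygon, and defines a smooth curve transverse to the boundary. This defines an open subset of $\operatorname{Spec}\Z[c_\be^{\pm1}]$. It is nonempty, since it contains the leading coefficients of $\wt$. So it contains a point with all $c_\be$ real and positive.

The weight $\wt'(\be)=c_\be t^{W(\be)}$ is then positive and satisfies Assumption~\ref{ass} and (b). By Proposition~\ref{prop:class} and Lemma~\ref{lem:invariance}(3), $\wt$ and $\wt'$ have the same tropical Fock weights. By Corollary~\ref{cor:puiseux} applied to $\wt'$, these are the face weights of $W$. This proves (a).

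Conversely, assume (a). Then $W$ has the same face weights and Casimirs as the function $W'$ of Lemma~\ref{lem:realize}, so the two are gauge equivalent. Hence $P_W^\dagger$ differs from the tropicalization of $P$ by a constant. A vertex of $N$ is the class of a single dimer cover, so the two functions agree on the corresponding unbounded region. The constant is therefore zero, which proves (b).
\end{proof}

\begin{example}\label{ex:signs}
Take the square lattice with four vertices in the fundamental domain, and absorb the Kasteleyn signs into the weights:
\[
\bK=\begin{pmatrix}a+z&b+c/w\\b+cw&a+1/z\end{pmatrix},\qquad
P=a(z+z^{-1})-bc\,(w+w^{-1})+a^2+1-b^2-c^2 .
\]
Up to sign and inversion, the face weights are $(a/b)^2$, $(a/c)^2$, $b^2$ and $c^2$.

For $(a,b,c)=(t,t,2)$ we get $P=t(z+z^{-1}-2w-2w^{-1})-3$. Assumption~\ref{ass} holds, but the terms of order $t^2$ cancel, so (b) fails. Here $\Gamma$ is a point and every $\Fk_\ff$ vanishes, whereas two face weights have valuation $\pm2$.

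For $(a,b,c)=(1,2,t^{-1})$ we get $P=z+z^{-1}-2-t^{-2}-2t^{-1}(w+w^{-1})$. Now (b) holds, but Assumption~\ref{ass} fails because $z+z^{-1}-2$ has a double root. The four branch points of the projection to $w$ tend to $0,\infty,\mathrm i,-\mathrm i$. So the genus one curve has good reduction, and the dual graph of the stable limit is a tree. On a tree the theta terms in \eqref{eq:george} vanish, and all four faces have
\[
\Fk_\ff=\pm\langle p_{\alpha_1^\dagger}-p_{\alpha_3^\dagger},\,p_{\alpha_2^\dagger}-p_{\alpha_4^\dagger}\rangle,
\]
where $\alpha_1,\dots,\alpha_4$ are the zig-zag paths in cyclic order. However, $|\val X_\ff|$ takes both values $0$ and $2$. Thus positivity in Corollary~\ref{cor:puiseux} cannot be replaced by condition (b).
\end{example}

\end{document}
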